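\documentclass[twocolumn,amsmath,amssymb]{revtex4-2}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Multiatom Greenberger-Horne-Zeilinger states at the dissipation limit of a cavity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We present a deterministic method for preparing Greenberger-Horne-Zeilinger states of $N$ Rydberg atoms in a lossy microwave cavity, and we prove that its scaling with $N$ is optimal. The atoms that are already entangled drive the cavity into a superposition of two large fields, which entangles a larger group of atoms and is then erased. With fast single-atom control, the infidelity is of order $\sqrt{N/C}$, where $C$ is the single-atom cooperativity, whereas collective phase gates give $N/\sqrt{C}$. If every emission counts as a failure, no protocol has an error asymptotically below $(\pi/2)\sqrt{N/C}$. Our method attains this value, including the constant, when the atoms live much longer than the photons. The square-root growth with $N$ cannot be avoided even with measurements and feedback.
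\end{abstract}

\maketitle

\section{Introduction}

Greenberger-Horne-Zeilinger (GHZ) states,
\begin{equation}
\ket{GHZ}=\frac{1}{\sqrt2}\left(\ket{+,+,\dots,+}+\ket{-,-,\dots,-}\right),
\label{ghz}
\end{equation}
with $\ket{\pm}$ two orthogonal atomic states, reach the Heisenberg limit of interferometry \cite{Toth}. Short-range Rydberg interactions have produced them in arrays of 20 atoms \cite{Omran}. A superconducting cavity extends the range of the interaction to millimeters \cite{Petrosyan}. Cano, Fort\'agh, Fernandez and Miranda \cite{Cano} proposed to use such a cavity for an asymmetric Rydberg blockade, and their simulations of adiabatic passage gave a GHZ fidelity of 0.82 for five atoms. In that scheme all atoms are exposed to decay during a slow transfer, and one emitted photon destroys the state.

The losses are measured by the cooperativity $C=g^2/\kappa\gamma$, where $g$ is the atom-cavity coupling and $\kappa$ and $\gamma$ are the photon and atom decay rates. To our knowledge, the best analytical result for coherent GHZ preparation with both losses is that of the M{\o}lmer-S{\o}rensen phase gate \cite{MS}. In the cavity version of Jandura \emph{et al.} \cite{Jandura} its error is about $1.1\,N/\sqrt C$. Gates of this kind have recently been adapted to thermal microwave cavities \cite{Kendall}. They limit the atom number to $N\sim\sqrt C$. A logarithmic growth of the error was fitted numerically in Ref.~\cite{Zhao}, but in a model whose only dissipative term is atomic scattering. Squeezing protocols are much faster than the phase gate \cite{Zhang,Yin}, and they can reach the minimum time allowed by all-to-all interactions \cite{Shou}. However, they optimize the duration under a spin Hamiltonian and not the loss in a cavity, and they are approximate at finite $N$. Lower bounds on the error are known for two atoms \cite{SM03,Doultsinos}.

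In this paper, we find the optimal scaling for $N$ atoms. We grow the GHZ state in a cascade of exact stages, whose total error is of order $\sqrt{N/C}$ for $\kappa\gtrsim\gamma$. The accessible atom number thus becomes $N\sim C$. We then prove matching lower bounds, with an asymptotically sharp constant. The use of already entangled qubits to speed up the growth comes from work on long-range interactions \cite{Eldredge}, a fan-out through an amplified bosonic mode appears in Ref.~\cite{Yin2}, and our phase-space loops are of the type used in Ref.~\cite{Wang}. Our contributions are the loss-optimal cascade, its version without spatial addressing, and the lower bounds. All results are analytical.

\section{Cavity-induced forces and dissipation}
\label{sec:model}

We consider $N$ atoms with stable ground states and two Rydberg levels, $\ket u$ and $\ket v$, which both decay at the rate $\gamma$. The Rydberg transition is coupled to one cavity mode at zero temperature. With $\hbar=1$,
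\begin{equation}
{\cal H}=\sum_{j=1}^N\left[{\cal H}_j(t)+h_j\right],\qquad
h_j=a^\dagger s_j+a\,s_j^\dagger ,
\label{H}
\end{equation}
where $s_j=g\ket{u_j}\bra{v_j}$. The single-atom Hamiltonians ${\cal H}_j$ describe lasers and classical microwaves. We take them to be arbitrarily fast and free of errors, in order to isolate the limit set by $\kappa$ and $\gamma$. The atoms start in a product state and the cavity starts in vacuum.

The quantum trajectory without emission obeys
\begin{equation}
\dot\phi=-i{\cal H}\phi-\tfrac12K\phi,\qquad K=\kappa a^\dagger a+\gamma N_R ,
\label{nojump}
\end{equation}
where $N_R=\sum_j\Pi_j$ and $\Pi_j$ projects on the Rydberg levels of atom $j$. Let $\cal F$ be the GHZ fidelity of the final atomic density matrix. The trajectory $\phi$ contributes ${\cal F}_0=\|\av{GHZ|\phi}\|^2$ to it, so ${\cal F}\ge{\cal F}_0$. The quantity ${\cal F}_0$ counts every emission as a failure, as is appropriate for the scheme of Ref.~\cite{Cano}. If the lossless state $\psi(t)$ ends exactly in the GHZ state, Appendix~\ref{app:upper} shows that, to all orders in the decay rates,
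\begin{equation}
1-{\cal F}\le1-{\cal F}_0\le\Lambda\equiv\int dt\,\av{\psi|K|\psi}.
\label{budget}
\end{equation}

Fast driving turns Eq.~(\ref{H}) into a state-dependent force \cite{Solano}. Let $X_j=\ket{u_j}\bra{v_j}+\text{H.c.}$, with eigenstates $\ket\pm$. A rapid train of pulses $X_j$ averages $s_j$ to $gX_j/2$, and rapid phase shifts of $\ket{v_j}$ multiply this by any complex number of modulus at most one. These pulses commute with $K$. We apply them to two groups of atoms, $A$ and $B$, while the other atoms wait in their ground states. This realizes
\begin{equation}
{\cal H}=i(\dot\beta a^\dagger-\dot\beta^\dagger a),\qquad
\beta=f(t)X_A+iy(t)X_B ,
\label{force}
\end{equation}
where $X_A$ and $X_B$ are the sums of $X_j$ over each group. The functions $f$ and $y$ start at zero and are limited only by $|\dot f|,|\dot y|\le g/2$. The propagator displaces the field by $\beta$ and adds the phase $\Phi=\text{Im}\int\beta^\dagger\dot\beta\,dt$.

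As an example we use the $^{87}$Rb parameters of Ref.~\cite{Cano}: $g=2\pi\times10.4$~MHz, $\gamma=2\pi\times0.4$~kHz for both levels, and $\kappa=2\times10^5~\text{s}^{-1}$. They give $C=8.5\times10^6$ and $\kappa/\gamma\simeq80$.

\section{Growth of the GHZ state through a large cavity field}
\label{sec:stage}

We first recall the standard gate \cite{MS}. A single group of $m$ atoms starts in $\ket{u,\dots,u}$, so that $\av{X_A^2}=m$. A closed complex path $f(t)$ with $\Phi=\pi X_A^2/8$ produces a GHZ state up to single-atom rotations. If the path consists of $k$ circles of radius $1/(4\sqrt k)$, traversed at full speed, it takes a time $\pi\sqrt k/g$ and the mean of $|f|^2$ is $1/(8k)$. Its loss is
\begin{equation}
\Lambda_{\rm gate}=\frac{\pi m}{g}\left(\gamma\sqrt k+\frac{\kappa}{8\sqrt k}\right).
\label{seed}
\end{equation}
No pulse shape removes the factor $m$. The phase requires $\int|f|dt\ge\pi/4g$, and hence
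\begin{equation}
\Lambda_{\rm gate}=m\int(\gamma+\kappa|f|^2)\,dt\ge\frac{\pi m}{2\sqrt C}.
\label{gatebound}
\end{equation}

Now let $A$ contain $m$ atoms that are already in a GHZ state, so that $X_A=\pm m$. Let $B$ contain $M$ new atoms in $\ket u$. We take $f$ and $y$ real and return both to zero at time $T$. The cavity is then back in vacuum, and
\begin{equation}
\Phi=2X_AX_B\int_0^Tf\dot y\,dt .
\label{phase}
\end{equation}
If $2m\int f\dot y\,dt=\pi/4$, every new atom ends in $(\ket u\pm i\ket v)/\sqrt2$, according to the sign of $X_A$. These two states are orthogonal. A pulse on group $B$ therefore completes an exact GHZ state of $m'=m+M$ atoms.

We choose $f$ as $2k$ equal trapezoids of alternating sign, with height $\alpha/m$ and ramp time $t_r=2\alpha/mg$, and we set $\dot y=(g/2)\,\text{sign}f$. On the plateaus, group $A$ holds the field at $\pm\alpha$. The phase condition becomes $g\alpha(T-2kt_r)=\pi/4$, that is,
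\begin{equation}
T=\frac{\pi(1+\eta)}{4g\alpha},\qquad \eta=\frac{16k\alpha^2}{\pi m}.
\label{T}
\end{equation}
The ramps fit into $T$ if $\eta\le1$, and $\eta=1$ gives triangular pulses. The mean photon number is $m^2f^2+My^2$, with $m^2\int f^2dt=\alpha^2(T-8kt_r/3)$ and $\int y^2dt=g^2T^3/48k^2$. Adding the atomic loss $\gamma m'T$, we obtain
\begin{align}
\Lambda_{\rm stage}={}&\frac{\pi(1+\eta)\gamma m'}{4g\alpha}\nonumber\\
&+\frac{\pi\kappa\alpha}{4g}\left[1-\frac\eta3+\frac{(1+\eta)^3M}{3\eta^2m^2}\right].
\label{stage}
\end{align}
The same $\alpha^2$ photons rotate all the new atoms, in a time proportional to $1/\alpha$. The two leading losses balance at $\alpha^2=\gamma m'/\kappa$, where their sum is $(\pi/2)\sqrt{m'/C}$. If the atom number grows geometrically from stage to stage, the last stage dominates the total.

\section{Multiatom entanglement at the dissipation limit}
\label{sec:results}

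The stages are summed in Appendix~\ref{app:upper}. Doubling the atom number in each stage gives, for all values of $N$, $g$, $\kappa$ and $\gamma$,
\begin{equation}
1-{\cal F}_0\le\frac{20}{g}\sqrt{N\gamma(\kappa+6\gamma)} .
\label{upperall}
\end{equation}
A larger integer growth factor $z$, with $2\le z\le\pi\kappa/16\gamma$, gives a much better constant. At fixed $\kappa/\gamma$,
\begin{equation}
1-{\cal F}_0\le\frac\pi2\sqrt{\frac NC}
\left[\frac{1+16z\gamma/3\pi\kappa}{1-z^{-1/2}}+O(N^{-1/2})\right].
\label{uppersharp}
\end{equation}
The fraction is $1+O[(\gamma/\kappa)^{1/3}]$ for $z\sim(\kappa/\gamma)^{2/3}$. It is below 1.8 for $\kappa/\gamma=80$ and $z=10$.

Table~\ref{tab} evaluates a cascade that starts from a standard gate on ten atoms. Three separately addressed groups give ${\cal F}>0.95$ for $N=1000$. The loss is twelve times smaller than the minimum (\ref{gatebound}) for a single gate.

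\begin{table}[b]
\caption{Accumulated loss for the parameters of Sec.~\ref{sec:model}. The first row is Eq.~(\ref{seed}). Each further row adds one stage, Eq.~(\ref{stage}) with $\eta=1$. The last column is the minimum loss of a single gate on all $N$ atoms, Eq.~(\ref{gatebound}).}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{rccccc}
$N$&$k$&$T$ (ns)&$\Lambda$&${\cal F}\ge$&$\pi N/2\sqrt C$\\ \hline
10&10&152&0.0076&0.992&0.0054\\
100&2&24&0.0210&0.978&0.054\\
1000&1&5.4&0.0443&0.955&0.54\\
10000&1&1.7&0.1107&0.889&5.4
\end{tabular}
\end{ruledtabular}
\end{table}

The scaling does not depend on spatial addressing. Appendix~\ref{app:global} gives a cascade that uses five stable sublevels and the same pulses for all atoms. For every fixed integer $\nu$ it achieves
\begin{equation}
1-{\cal F}_0\le c_\nu\left[\frac{\sqrt{N\gamma(\kappa+\gamma)}}{g}+N^{2-\nu/3}\right],
\label{global}
\end{equation}
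where $c_\nu$ depends only on $\nu$.

We now turn to the limits that apply to other protocols. We allow arbitrary ${\cal H}_j(t)$ on any finite number of levels, additional single-atom losses, any Hamiltonian acting on the cavity alone, and any duration. The operators $s_j$ may differ between atoms and may contain several transitions. We require only $\|s_j\|\le g$ and $s_j=\Pi_j^-s_j\Pi_j^+$, where $\Pi_j=\Pi_j^-+\Pi_j^+$ splits the Rydberg levels into lower and upper ones. This class includes the scheme of Ref.~\cite{Cano}. Appendix~\ref{app:lower} shows that any protocol with $N\ge2$ and $\epsilon=1-{\cal F}_0\le1/3$ satisfies
\begin{equation}
\epsilon\ge\sqrt{\frac NC}\left(\sqrt{\frac{1-\epsilon}{2}}-\sqrt\epsilon\right)^2 .
\label{lowerall}
\end{equation}
In particular, $\epsilon\ge\min\{1/30,\frac14\sqrt{N/C}\}$. The same appendix determines the constant. For $N\to\infty$ and $N/C\to0$ at fixed $\kappa/\gamma$,
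\begin{equation}
1-{\cal F}_0\ge\frac\pi2\sqrt{\frac NC}\,[1-o(1)] .
\label{lowersharp}
\end{equation}
Equations (\ref{uppersharp}) and (\ref{lowersharp}) agree as $\gamma/\kappa\to0$, so the constant $\pi/2$ is sharp.

A protocol could also try to correct photon losses, in which case $\cal F$ may exceed ${\cal F}_0$. Suppose that we add to Eq.~(\ref{H}) classical driving of the cavity, arbitrary measurements of single atoms and of the escaping light, and feedback. Only the decay of a Rydberg atom is treated as a failure that cannot be repaired, and no runs are discarded. Appendix~\ref{app:feedback} shows that, for $N>8$ and any $\kappa\ge0$,
\begin{equation}
1-{\cal F}\ge\min\left\{\frac1{100},\ \frac{\gamma\sqrt{N-8}}{16\,g}\right\}.
\label{lowerfb}
\end{equation}
At fixed $\kappa/\gamma$ and small error, these resources can thus improve on Eq.~(\ref{upperall}) by at most a constant factor.

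\section{Discussion}

We have shown that the dissipative error of an $N$-atom GHZ state in a microwave cavity need only grow as $\sqrt N$, and that it cannot grow more slowly. We have not determined the exact constant at finite $\kappa/\gamma$. It is also open whether feedback can gain the factor of order $\sqrt{\kappa/\gamma}$ that separates Eqs.~(\ref{lowersharp}) and (\ref{lowerfb}).

The scaling of ${\cal F}_0$ carries over to optical cavities, where the lower level is stable. The proof of Eq.~(\ref{lowerall}) uses only the decay of the upper level, and the cascade of Appendix~\ref{app:global} runs with the force of Ref.~\cite{Jandura}. Equation~(\ref{lowerall}) then shows that the logarithmic law of Ref.~\cite{Zhao} cannot hold for ${\cal F}_0$, which includes photon emission. For example, it excludes ${\cal F}_0=0.89$ at $N=2000$ and $C=50$. Optical schemes that detect or reuse the escaping light, or that pump by dissipation, can reach two-atom errors of order $1/C$ \cite{SM03,Kastoryano}. Our bounds do not limit their fidelity $\cal F$.

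The numbers in Table~\ref{tab} are properties of the model and are not an experimental forecast. The last stages need control on subnanosecond time scales. Single-atom pulse errors add a term linear in $N$, and we have neglected thermal photons, stray fields and direct dipole-dipole interactions. The fidelity of 0.82 in Ref.~\cite{Cano} includes scattering at finite laser power, so the fair benchmark for the cascade is the last column of the table.

\appendix

\section{Fidelity of the cascade}
\label{app:upper}

Let $\phi$ and $\psi$ start from the same normalized state. Equation~(\ref{nojump}) gives, at the final time,
\begin{align*}
I_1&\equiv\int\av{\phi|K|\phi}\,dt=1-\|\phi\|^2,\\
I_2&\equiv\int\text{Re}\av{\psi|K|\phi}\,dt=2-2\,\text{Re}\av{\psi|\phi}.
\end{align*}
Since $I_2-I_1=\|\phi-\psi\|^2\ge0$, the Cauchy-Schwarz inequality yields $I_2\le\sqrt{\Lambda I_1}\le\sqrt{\Lambda I_2}$. Therefore
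\begin{equation}
2-2\,\text{Re}\av{\psi|\phi}\le\Lambda .
\label{overlap}
\end{equation}
Equation~(\ref{budget}) follows from $|\av{\psi|\phi}|^2\ge2\,\text{Re}\av{\psi|\phi}-1$.

To prove Eq.~(\ref{upperall}), we start with one atom in $(\ket++\ket-)/\sqrt2$ and use stages with $m=1,2,4,\ldots<N$ and $M=\min(m,N-m)$. We choose $\eta=1$ and $k=\lceil\kappa/6\gamma\rceil$, so that $\alpha^2=\pi m/16k$. The square bracket in Eq.~(\ref{stage}) is at most $10/3$, and
\[
\Lambda_{\rm stage}\le\frac{\sqrt{\pi m}}{g}\left(4\gamma\sqrt k+\frac{5\pi\kappa}{24\sqrt k}\right)
\le14.1\,\frac{\gamma\sqrt{km}}{g}.
\]
The result follows from $\gamma^2k\le\gamma(\kappa+6\gamma)/6$ and $\sum\sqrt m\le3.42\sqrt N$.

To prove Eq.~(\ref{uppersharp}), we use the atom numbers $N_i=\lceil N/z^i\rceil$, starting from one atom. Each stage has $m=N_{i+1}$ and $m'=N_i\le zm$. We choose $k=1$ and $\alpha^2=\gamma m'/\kappa$. Then $\eta=16\gamma m'/\pi\kappa m\le16z\gamma/\pi\kappa\le1$, and Eq.~(\ref{stage}) gives
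\[
\Lambda_{\rm stage}\le\frac\pi2\sqrt{\frac{m'}C}
\left[1+\frac{16z\gamma}{3\pi\kappa}+\frac{4}{3m'}\left(\frac{\pi\kappa}{16\gamma}\right)^2\right].
\]
The sums over stages are $\sum\sqrt{N_i}\le\sqrt N/(1-z^{-1/2})+O(1)$ and $\sum N_i^{-1/2}=O(1)$, which completes the proof.

\section{Cascade with global pulses}
\label{app:global}

We store the group label in the internal state, using the stable levels $\ket0$, $\ket{A_\pm}$ and $\ket{B_\pm}$. The force is applied to one label at a time, by transferring its levels to the Rydberg states. We define $\ket{p_\pm}=\sqrt p\,\ket{A_\pm}+\sqrt{1-p}\,\ket0$ and the normalized states
\[
\ket{\Psi_p}=\frac{e^{i\pi/4}\ket{p_+}^{\otimes N}+e^{-i\pi/4}\ket{p_-}^{\otimes N}}{\sqrt2}.
\]
The state $\Psi_1$ is a GHZ state. We write $\mu=Np$ and $\lambda=\sqrt{\gamma(\kappa+\gamma)}/g$.

We begin with a value of $p$ that is a power of $1/2$ and satisfies $N^{1/3}\le\mu<2N^{1/3}$. Let $n_1$ count the atoms in $(\ket{A_+}-\ket{A_-})/\sqrt2$. The identity
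\[
e^{i\pi n_1^2/2}=\left[e^{i\pi/4}+e^{-i\pi/4}(-1)^{n_1}\right]/\sqrt2
\]
shows that this gate maps $\ket{p_+}^{\otimes N}$ to $\ket{\Psi_p}$. We realize it by transferring the counted state to $\ket+$ and driving $k=\lceil\mu\kappa/\gamma\rceil$ circles of radius $1/(2\sqrt k)$. The loss is
\[
\frac{2\pi}{g}\left(\gamma\sqrt k\av{n_1}+\frac{\kappa\av{n_1^2}}{2\sqrt k}\right)
=O(\mu^{3/2}\lambda)=O(\sqrt N\lambda).
\]

Each further stage doubles $p$. A pulse first moves an amplitude $\sqrt p$ from $\ket0$ to $\ket{B_+}$. The numbers $m$ and $M$ of atoms with labels $A$ and $B$ are then binomial variables of mean $\mu$, and the forces conserve them. We identify $\ket{A_\pm}$ with $\ket\pm$, so that $X_A=\pm m$ in the two branches. We take $\ket{B_\pm}$ as the poles of the $B$ qubit and let $X_B$ refer to any chosen equatorial axis. By Eq.~(\ref{phase}), $k$ squares of side $f_0=\sqrt{\vartheta/4k\mu}$ in the $(f,y)$ plane give the gate $\exp(i\vartheta X_AX_B/2\mu)$. For fixed $\vartheta$ and $k=\lceil\kappa/\gamma\rceil$, its loss is at most
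\[
\frac{8kf_0}{g}\left(\gamma\av{m+M}+\kappa f_0^2\av{m^2+M^2}\right)=O(\sqrt\mu\,\lambda).
\]

This gate rotates every $B$ atom by $\pm\vartheta(1+\delta)$, where $\delta=m/\mu-1$. We suppress the dependence on $\delta$ with a result of Brown, Harrow and Chuang \cite{Brown}: for every $\nu$ there is a finite sequence of rotations about equatorial axes that equals a given equatorial rotation up to $O(|\delta|^\nu)$ when all its angles are multiplied by $1+\delta$. We use such a sequence for a $\pi/2$ rotation. Reversing all angles amounts to conjugation by $\sigma_z$, so the other branch receives the opposite rotation with the same accuracy. There are at most $N$ target atoms, and the binomial moments obey $\av{\delta^{2\nu}}=O(\mu^{-\nu})$. The state vector therefore has an error $O(N\mu^{-\nu/2})$. Finally, global pulses map the two orthogonal target states to $\ket{B_\pm}$, and then $(\ket{A_\pm}+\ket{B_\pm})/\sqrt2$ to $\ket{A_\pm}$. The result is $\Psi_{2p}$, up to that error.

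To combine the stages, we complete each damped evolution to an isometry by adding an orthogonal component that records an emission. By Eq.~(\ref{overlap}), losses change the output for the ideal input $\Psi_p$ by at most $\sqrt\Lambda=O(\mu^{1/4}\lambda^{1/2})$ in norm. Errors of successive isometries add at most linearly, and both series in $\mu$ are geometric. The final distance from $\Psi_1$ is thus $O(N^{1/4}\lambda^{1/2}+N^{1-\nu/6})$. Its square bounds $1-{\cal F}_0$, which proves Eq.~(\ref{global}).

In an optical cavity, Ref.~\cite{Jandura} derives a force $\zeta a^\dagger+\text{H.c.}$ on the atoms in one ground level, with an induced decay rate $\gamma|\zeta|^2/g^2$ for $|\zeta|\ll g$. Applying it with opposite signs to the two eigenstates of $X_A$ or $X_B$ in turn gives the same gates and changes the estimates above only by constant factors. The corresponding $\lambda$ is then $O(1/\sqrt C)$ as $\zeta\to0$.

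\section{Lower bounds for the trajectory without emission}
\label{app:lower}

We bound the growth of entanglement by the loss rate, as was done for two atoms in Refs.~\cite{SM03,Doultsinos}. Averages refer to the unnormalized state $\phi$. We write $R=\av{N_R}$ and $n=\av{a^\dagger a}$, which we assume to be finite. The proofs are unchanged if a classical amplitude is subtracted from $a$ in $K$, since its action on the atoms can be included in ${\cal H}_j$. Photons of a classical drive therefore need not count as losses.

Let $P_j$ be a rank-one projector on atom $j$, and set $Q_j=1-P_j$, $Q=\sum_jQ_j$ and $Q_j'=Q-Q_j$. For an increasing function $w$ with $w(0)=0$ and increments $d_q=w(q+1)-w(q)$, we define
\begin{equation}
W=\min_{P_1,\dots,P_N}\av{w(Q)} .
\end{equation}
Initially $W=0$. At the end, $\phi=\ket{GHZ}\ket\chi+\phi_\perp$ with $\|\chi\|^2=1-\epsilon$ and $\|\phi_\perp\|^2\le\epsilon$. The triangle inequality gives
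\begin{equation}
\sqrt W\ge\sqrt{(1-\epsilon)W_{GHZ}}-\sqrt{\epsilon\,w(N)},
\label{final}
\end{equation}
where $W_{GHZ}$ is the value of $W$ for the GHZ state.

From now on the $P_j$ are minimizers. With $D_j=d_{Q_j'}$ we have $w(Q)=w(Q_j')+D_jQ_j$. Hence $P_j$ projects on a leading eigenvector of the single-atom matrix
\[
\rho_j=\text{Tr}_{\ne j}\left(D_j^{1/2}\ket\phi\bra\phi D_j^{1/2}\right),
\]
so that
\begin{equation}
\rho_j=P_j\rho_jP_j+Q_j\rho_jQ_j .
\label{commute}
\end{equation}
We bound $\dot W$ from above by letting each $P_j$ evolve under ${\cal H}_j$ alone. Single-atom and cavity Hamiltonians then drop out. The damping contributes $-\text{Re}\av{Kw(Q)}\le0$. Indeed, $a^\dagger a$ commutes with $w(Q)$, and for any positive operator $L_j$ on atom $j$, Eq.~(\ref{commute}) gives
\[
\text{Re}\av{L_jw(Q)}=\av{L_jw(Q_j')}+\text{Tr}(L_jQ_j\rho_jQ_j)\ge0 .
\]
We are left with
\begin{equation}
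\dot W\le\sum_j i\av{[h_j,D_jQ_j]} .
\label{rate}
\end{equation}

To prove Eq.~(\ref{lowerall}), we take $w(q)=q$. The two terms of $[s_j,Q_j]=P_js_jQ_j-Q_js_jP_j$ have orthogonal ranges, and Eq.~(\ref{commute}) gives $\|[s_j,Q_j]\phi\|^2\le g^2\av{\Pi_j^+}$. Thus
\[
\dot W\le2g\sqrt n\sum_j\av{\Pi_j^+}^{1/2}\le2g\sqrt{NnR}\le\sqrt{NC}\,\av K .
\]
This step remains valid if $R$ counts only the upper levels. Since $\int\av Kdt=1-\|\phi\|^2\le\epsilon$, we have $W\le\sqrt{NC}\,\epsilon$. Equation~(\ref{final}) with $W_{GHZ}=N/2$ gives the result.

To prove Eq.~(\ref{lowersharp}), we let $w$ approximate the angle $\arcsin\sqrt{q/N}$. For $1\le\ell\le N$ and $N'=N-1+2\ell$, we set
\[
d_q=\frac{1}{2\sqrt{(q+\ell)(N-1-q+\ell)}},\qquad x_q=\frac{q+\ell}{N'} ,
\]
for $q=0,\dots,N-1$. Note that $d_q\le d\equiv1/(2\sqrt{\ell N})$. Functions of $Q_j'$ commute with $h_j$, so we may replace $D_jQ_j$ in Eq.~(\ref{rate}) by $G_j=D_j(Q_j-x_{Q_j'})$. On the subspace $Q=q$,
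\begin{align}
\sum_jG_j^2&=q\,d_{q-1}^2(1-x_{q-1})^2+(N-q)\,d_q^2x_q^2\nonumber\\
&\le\frac{(N-q+\ell)+(q+\ell)}{4N'^2}\le\frac1{4N}.
\label{G1}
\end{align}
Equation~(\ref{commute}) also gives
\[
\|\Pi_jP_jD_j\phi\|^2\le d\,\text{Tr}(\Pi_jP_j\rho_jP_j)\le d^2\av{\Pi_j}.
\]
Writing $G_j=D_j(1-x_{Q_j'})-P_jD_j$, we conclude that
\begin{equation}
\sum_j\|\Pi_jG_j\phi\|^2\le4d^2R=\frac{R}{\ell N}.
\label{G2}
\end{equation}

Each term of Eq.~(\ref{rate}) is at most $2|\av{h_j\phi|G_j\phi}|$, where
\[
\av{h_j\phi|G_j\phi}=\av{s_j\phi|\Pi_j^-G_ja\phi}+\av{s_j^\dagger\phi|\Pi_j^+G_ja^\dagger\phi}.
\]
The squared norms of the vectors on the left sides of these products sum over $j$ to at most $g^2R$. Because $aa^\dagger=a^\dagger a+1$, those on the right sum to at most $\sum_j(\|G_ja\phi\|^2+\|\Pi_jG_j\phi\|^2)$. The Cauchy-Schwarz inequality and Eqs.~(\ref{G1}) and (\ref{G2}) then give
\begin{equation}
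\dot W\le g\sqrt{\frac RN\left(n+\frac{4R}\ell\right)}
\le\frac12\sqrt{\frac CN}\left(1+\frac{4\kappa}{\gamma\ell}\right)\av K .
\label{sharprate}
\end{equation}

It remains to bound $W_{GHZ}$. We extend $w$ to real arguments by linear interpolation. The symmetry $d_q=d_{N-1-q}$ gives $w(q)+w(N-q)=w(N)$. Since $d_q$ is convex in $q$, comparison of its sum with its integral gives
\[
\pi/2-2\arcsin\sqrt{\ell/N}\le w(N)\le\pi/2 .
\]
In each product state $\ket\pm^{\otimes N}$, the variable $Q$ has a mean $q_\pm$ and a variance of at most $N/4$. Therefore
\[
\big\|[w(Q)-w(q_\pm)]\ket\pm^{\otimes N}\big\|\le d\sqrt N/2=1/(4\sqrt\ell).
\]
This controls both the diagonal and the off-diagonal matrix elements of $w(Q)$ between the two branches. Orthogonality of $\ket\pm$ implies $q_++q_-\ge N$, so $w(q_+)+w(q_-)\ge w(N)$. For any choice of the projectors we obtain
\[
W_{GHZ}\ge w_*\equiv\frac\pi4-\arcsin\sqrt{\frac\ell N}-\frac1{2\sqrt\ell}.
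\]
We integrate Eq.~(\ref{sharprate}) and use Eq.~(\ref{final}). Whenever $(1-\epsilon)w_*\ge\pi\epsilon/2$,
\begin{equation}
\epsilon\ge2\sqrt{\frac NC}\;
\frac{\left[\sqrt{(1-\epsilon)w_*}-\sqrt{\pi\epsilon/2}\right]^2}{1+4\kappa/\gamma\ell}.
\label{explicit}
\end{equation}
Now take $\ell=\sqrt N$. If $\epsilon>(\pi/2)\sqrt{N/C}$ there is nothing to prove. Otherwise $\epsilon\to0$ and $w_*\to\pi/4$, and Eq.~(\ref{explicit}) becomes Eq.~(\ref{lowersharp}).

\section{Lower bound with measurements and feedback}
\label{app:feedback}

We remove the classical cavity drive by a displacement of the field, which turns it into single-atom terms. We then divide the protocol into arbitrarily short steps of three kinds: evolution under $\sum_jh_j-i\gamma N_R/2$, an operation or measurement on one atom, and photon loss with any measurement of the lost light. Each step may depend on earlier outcomes. Our bounds do not depend on the step size.

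Let $\phi_r$ be the unnormalized state without Rydberg decay for a complete record $r$ of Kraus operators. Let $\epsilon$ be any positive number with $1-{\cal F}\le\epsilon\le1/100$. A Rydberg decay is a failure, so
\[
\gamma\int dt\sum_r\av{\phi_r|N_R|\phi_r}\le\epsilon .
\]
We compare $\phi_r$ with the states $\phi_r'$ produced by the same steps when $\gamma$ is replaced by the larger rate $\Gamma=\gamma/2\epsilon$. Put $\xi_r=\phi_r'-\phi_r$. Steps of the second and third kinds preserve $\sum_r\|\xi_r\|^2$. In steps of the first kind,
\begin{align*}
\frac{d}{dt}\|\xi_r\|^2&=-\Gamma\av{\xi_r|N_R|\xi_r}-(\Gamma-\gamma)\text{Re}\av{\xi_r|N_R|\phi_r}\\
&\le\frac\Gamma4\av{\phi_r|N_R|\phi_r}.
\end{align*}
At the end, therefore, $\sum_r\|\xi_r\|^2\le1/8$.

Let $W'$ be the sum over $r$ of the quantity $W$ of Appendix~\ref{app:lower}, evaluated for $\phi_r'$ with $w(q)=q$. The GHZ components of the final $\phi_r$ have total weight at least $1-\epsilon$, and the remainders have weight at most $\epsilon$. As in Eq.~(\ref{final}),
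\begin{equation}
W'\ge N\left(\sqrt{\frac{1-\epsilon}2}-\sqrt\epsilon-\frac1{\sqrt8}\right)^2\ge\frac N{16}.
\label{Wfinal}
\end{equation}

From here on, averages are taken in $\phi_r'$ and summed over $r$. We define $I=\int\av{N_R}dt\le1/\Gamma$ and $J=\int\av{a^\dagger aN_R}dt$. The mean photon number starts at zero and can increase only in steps of the first kind, where
\[
\frac{d}{dt}\av{a^\dagger a}\le2g\sqrt{\av{a^\dagger aN_R}\av{N_R}}-\Gamma\av{a^\dagger aN_R}.
\]
Integration gives $\Gamma J\le2g\sqrt{IJ}$, so $J\le4g^2I/\Gamma^2$.

The contribution of atom $j$ to $W'$ is the sum over $r$ of $\text{Tr}\rho_j$ minus the largest eigenvalue of $\rho_j$. This is an entanglement monotone \cite{Vidal}. Operations on other subsystems do not increase it, because the largest eigenvalue is subadditive. The same argument, applied to the complementary subsystem, covers operations on atom $j$. In steps of the first kind, Eqs.~(\ref{commute}) and (\ref{rate}) give
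\begin{align*}
\dot W'&\le2\sum_{r,j}\|h_j\phi_r'\|\,\|\Pi_jP_j\phi_r'\|\\
&\le2g\sqrt{\av{(a^\dagger a+1)N_R}\av{N_R}} .
\end{align*}
Hence
\[
W'\le2g\sqrt{(J+I)I}\le\frac{2g}\Gamma\sqrt{\frac{4g^2}{\Gamma^2}+1}\le\frac{4g^2}{\Gamma^2}+\frac12 .
\]
Together with Eq.~(\ref{Wfinal}), this gives $N-8\le256\,g^2\epsilon^2/\gamma^2$, which proves Eq.~(\ref{lowerfb}).

\end{document}
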